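\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\0}{{\bar 0}}
\newcommand{\w}{{\bar 1}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Left-symmetric superalgebras on $\sll(m|n)$]
{A trace argument for left-symmetric superalgebras on special linear
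Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three main results of Dimitrov and Zhang on
left-symmetric superalgebras: (i) there are none on $\sll(m|1)$ for
$m\geq 3$, (ii) those on $\sll(2|1)$ form three explicit families, and
(iii) there is one on every $\sll(m+1|m)$. We obtain (i) from the
supertrace of right multiplication by a single idempotent, without
classifying any algebras or modules. The argument applies to all
$\sll(m|n)$ with $m>n$, and so proves the conjecture of Dimitrov and
Zhang that a left-symmetric structure exists exactly when $m=n+1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\LL=\LL_\0\oplus\LL_\w$ be a superalgebra, and write
$(x,y,z)=(x\cdot y)\cdot z-x\cdot(y\cdot z)$. One calls $\LL$ a
\emph{left-symmetric superalgebra} (LSSA) when
\begin{equation}\label{eq:ls}
(x,y,z)=(-1)^{|x||y|}(y,x,z)
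\end{equation}
for all homogeneous $x,y,z$. The bracket
$[x,y]=x\cdot y-(-1)^{|x||y|}y\cdot x$ then makes $\LL$ a Lie
superalgebra $\g$, and we speak of an LSSA \emph{on} $\g$. A purely even
LSSA, such as $\LL_\0$, is a \emph{left-symmetric algebra}.

Left-symmetric algebras describe left-invariant affine structures on Lie
groups. None exists on a nonzero complex semisimple Lie algebra
\cite{Hel,Med}. Burde \cite{Bur} and Baues \cite{Bau} studied the
reductive case, and Baues classified the left-symmetric algebras on
$\gl_m$. Zhang \cite{Zh} deduced from the even theory that, among the
classical simple Lie superalgebras, only the $\sll(m|n)$ with $m\neq n$
can carry an LSSA. Dimitrov and Zhang \cite{DZ} then settled the case
$n=1$, constructed an LSSA on $\sll(m+1|m)$, and conjectured that no
other pair $m>n$ occurs \cite[Conjecture 1.5]{DZ}.

In this paper we reprove their three theorems by elementary means. The
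first is \cite[Theorem 1.1]{DZ}, which we extend from $n=1$ to all $n$.

\begin{thm}\label{thm1}
If $n\geq1$ and $m\geq n+2$, then $\sll(m|n)$ carries no LSSA. In
particular, $\sll(m|1)$ carries none for $m\geq3$.
\end{thm}

The second is \cite[Theorem 1.2]{DZ}. Evaluation maps are recalled in
Section \ref{sec2.3}, and the three families in Section \ref{sec4.1}.

\begin{thm}\label{thm2}
The LSSAs on $\sll(2|1)$ are described as follows.
\begin{enumerate}
\item Each of them comes from a bijective evaluation map.
\item Each of them is isomorphic to one of
\[
\A_k\ \ (k\neq-1,-3),\qquad
\B_{k_1,k_2}\ \ (k_1k_2\neq0,\ k_1+k_2\neq-2),\qquad
\CC_k\ \ (k\neq0,-1).
\]
\item Whenever the terms are defined, $\A_k\cong\A_{-2-k}$,
$\CC_k\cong\CC_{-2-k}$, and
\[
\B_{k_1,k_2}\cong\B_{k_2,k_1}\cong\B_{-2-k_1,-2-k_2}
\cong\B_{-2-k_2,-2-k_1}.
\]
No other two members of these families are isomorphic.
\end{enumerate}
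\end{thm}

The third is \cite[Theorem 1.4]{DZ}. Together with Theorem \ref{thm1}, it
proves the conjecture.

\begin{thm}\label{thm3}
For each $m\geq1$, the Lie superalgebra $\sll(m+1|m)$ carries an LSSA.
\end{thm}

The proofs of the first two theorems in \cite{DZ} rest on Baues'
classification, on Germoni's description of extensions between simple
modules \cite{Ger}, and on a case analysis of small
$\sll(m|1)$-modules. We use none of these. Dimitrov and Zhang observed
that their conjecture would follow, by taking a supertrace, if every LSSA
on $\sll(m|n)$ had a right identity. The new point here is that a right
identity $e$ of the \emph{even part} is enough. Since $e$ is idempotent,
right multiplication by $e$ has no eigenvalues besides $0$ and $1$. It is
the identity on $\g_\0$ and has supertrace zero, so
$\dim\g_\0\leq\dim\g_\w$. For $\sll(m|n)$ this says $(m-n)^2\leq1$.

The equality case of this count is the starting point for Theorem
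\ref{thm2}. For Theorem \ref{thm3} we keep the module and the base point
of \cite{DZ}, and only give a short verification in place of a
calculation omitted there.

Section \ref{sec2} contains the general lemmas. Section \ref{sec3} proves
Theorem \ref{thm1}, using only Lemmas \ref{lem:str}--\ref{lem:idem}.
Sections \ref{sec4} and \ref{sec5} prove Theorems \ref{thm2} and
\ref{thm3}.

\subsection*{Notation and conventions}
The ground field is $\C$. Modules and LSSAs are finite-dimensional and
$\mathbb{Z}_2$-graded, homomorphisms are even, and $\Pi$ reverses parity.
For an even operator $F$ on $V$ we have
$\str F=\tr F|_{V_\0}-\tr F|_{V_\w}$. We use two classical facts about a
module $N$ over a semisimple Lie algebra $\s$ \cite[Chapter III]{Jac}.
By \emph{Weyl's theorem}, $N$ is completely reducible, so that
$N=N^\s\oplus\s N$, where $N^\s$ is the space of invariants. By
\emph{Whitehead's lemma}, every linear map $q:\s\to N$ with
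$q([x,y])=xq(y)-yq(x)$ has the form $q(x)=xe$ for some $e\in N$.

\section{Left-symmetric superalgebras}\label{sec2}

\subsection{Left and right multiplications}
Let $\LL$ be an LSSA on $\g$, and put $\rho(x)y=x\cdot y$. Identity
\eqref{eq:ls} says that $\rho$ is a representation of $\g$, the
\emph{left regular representation}. For even $e$ put $\tau(e)y=y\cdot e$.
We call $e$ a \emph{right identity} if $\tau(e)=\mathrm{id}$. The next
observation appears in \cite[Proposition 2.1]{DZ}.

\begin{lem}\label{lem:str}
If $e\in[\g,\g]$ is even, then $\str\rho(e)=\str\tau(e)=0$.
\end{lem}

\begin{proof}
Both $\rho(e)$ and $\ad e$ are sums of supercommutators, and
$\tau(e)=\rho(e)-\ad e$.
\end{proof}

\subsection{Right identities and idempotents}
The following lemma is known: see \cite[Proposition 5.1]{Bau} for
$\gl_m$ and \cite{YZ} for reductive Lie algebras in general. Its proof
adapts the usual argument for the semisimple case.

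\begin{lem}\label{lem:unit}
Let $A$ be a left-symmetric algebra on $\s\oplus\C z$, where $\s\neq0$ is
semisimple and $z$ is central. Then $A$ has a right identity, and $A^\s=0$
for the left regular representation.
\end{lem}

\begin{proof}
Write $A=A^\s\oplus N$ with $N=\s\cdot A$. Since
$[x,y]=x\cdot y-y\cdot x$, we have $\s=[\s,\s]\subseteq N$. Whitehead's
lemma, applied to this inclusion, gives $e\in N$ with $x\cdot e=x$ for
all $x\in\s$.

If $N=\s$, then $\s$ is itself a left-symmetric algebra with right
identity $e$, and Lemma \ref{lem:str} gives $\dim\s=0$, which is false.
As $\s$ has codimension one, it follows that $N=A$ and $A^\s=0$. Finally,
for $x\in\s$,
\[
x\cdot(z\cdot e)=z\cdot(x\cdot e)=z\cdot x=x\cdot z .
\]
Thus $z\cdot e-z\in A^\s=0$, and $e$ is a right identity.
\end{proof}

Right multiplication by an idempotent has been used to study
left-symmetric algebras since Vinberg \cite{Vin}; see also \cite{Fox}. We
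need only its eigenvalues, which we find by the familiar trace proof of
Jacobson's lemma.

\begin{lem}\label{lem:idem}
If $e$ is an even element of an LSSA and $e\cdot e=e$, then every
eigenvalue of $\tau(e)$ is $0$ or $1$.
\end{lem}

\begin{proof}
Put $L=\rho(e)$ and $R=\tau(e)$. The identity $(e,y,e)=(y,e,e)$ reads
$RL-LR=R^2-R$. Hence the ordinary trace of $f(R)(R^2-R)=[R,f(R)L]$
vanishes for every polynomial $f$. Given an eigenvalue $\lambda$ of $R$
of multiplicity $d$, choose $f$ equal to $1$ at $\lambda$ and to $0$ at
the other eigenvalues. Then $d(\lambda^2-\lambda)=0$.
\end{proof}

\subsection{Evaluation maps}\label{sec2.3}
This subsection recalls a standard construction, cf.\
\cite[Section 2]{DZ}. For a $\g$-module $V$ and $a\in V_\0$, the
\emph{evaluation map} $\ev_a:\g\to V$ is $x\mapsto xa$. If it is
bijective, define a product on $\g$ by
\[
(x\cdot y)a=x(ya).
\]
Its supercommutator is the bracket of $\g$, and its left multiplications
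form a representation isomorphic to $V$. It is therefore an LSSA on $\g$,
denoted by $\LL(V,a)$. An LSSA with right identity $e$ and left regular
module $V$ equals $\LL(V,e)$.

\begin{lem}\label{lem:transport}
Let $\alpha$ be an automorphism of $\g$, and let $\varphi:V\to V'$ be an
even linear bijection between $\g$-modules with
$\varphi(xv)=\alpha(x)\varphi(v)$. If $\ev_a$ is bijective, then so is
$\ev_{\varphi(a)}$, and $\alpha:\LL(V,a)\to\LL(V',\varphi(a))$ is an
isomorphism.
\end{lem}

\begin{proof}
We have $\ev_{\varphi(a)}\circ\alpha=\varphi\circ\ev_a$ and
$\alpha(x\cdot y)\varphi(a)=\varphi(x(ya))
=\alpha(x)(\alpha(y)\varphi(a))$.
\end{proof}

\section{LSSAs on $\sll(m|n)$}\label{sec3}

\begin{prop}\label{prop:count}
Suppose that $\g=[\g,\g]$ and $\g_\0=\s\oplus\C z$, where $\s\neq0$ is
semisimple and $[z,\s]=0$. Let $\LL$ be an LSSA on $\g$, and let $e$ be a
right identity of $\LL_\0$, as provided by Lemma \ref{lem:unit}. Then
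$\dim\g_\0\leq\dim\g_\w$. If equality holds, then $\tau(e)$ is
invertible.
\end{prop}

\begin{proof}
The operator $\tau(e)$ is the identity on $\g_\0$ and has supertrace
zero, so its trace on $\g_\w$ is $\dim\g_\0$. Since $e\cdot e=e$, Lemma
\ref{lem:idem} shows that this trace is a sum of $\dim\g_\w$ eigenvalues,
each equal to $0$ or $1$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $m>n\geq1$ the Lie superalgebra $\g=\sll(m|n)$ is simple, with even
part $\sll_m\oplus\sll_n\oplus\C$ \cite{Kac}. If it carries an LSSA, then
Proposition \ref{prop:count} gives $m^2+n^2-1\leq2mn$, that is,
$(m-n)^2\leq1$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

In this section $\g=\sll(2|1)$ and $\s=\sll_2\subset\g_\0$, and $S_j$ is
the simple $\s$-module of dimension $j+1$. Put
\[
h=E_{11}-E_{22},\qquad z=E_{11}+E_{22}+2E_{33},\qquad
x_i=E_{i3},\qquad y_i=E_{3i}\qquad(i=1,2).
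\]
The $x_i$ span $\g_1$ and the $y_i$ span $\g_{-1}$. These subalgebras are
abelian, each is isomorphic to $S_1$, and $\g_\w=\g_1\oplus\g_{-1}$. We
have $[z,x_i]=-x_i$ and $[z,y_i]=y_i$. The $h$-weight is $1$ for
$x_1,y_2$ and $-1$ for $x_2,y_1$. Moreover,
\[
[x_1,y_1]=\tfrac12(z+h),\quad [x_2,y_2]=\tfrac12(z-h),\quad
[x_1,y_2]=E_{12},\quad [x_2,y_1]=E_{21}.
\]

For a $\g_0$-module $U$, where $\g_0=\g_\0$, let $\g_1$ act on $U$ by
zero and form the Kac module
\[
K(U)=\mathrm{Ind}_{\g_0\oplus\g_1}^{\g}U
=U\oplus(\g_{-1}\otimes U)\oplus y_1y_2U .
\]
Here $y_1y_2$ commutes with $\s$. If $U$ is a $\g_0$-submodule of a
$\g$-module $V$ and $\g_1U=0$, the inclusion extends to a homomorphism
$K(U)\to V$.

\subsection{The LSSAs $\A_k$, $\B_{k_1,k_2}$, and $\CC_k$}\label{sec4.1}
Let $V$ be a $\g$-module with $V_\0\cong S_1\oplus S_1$ over $\s$.
Identify $V_\0$ with the $2\times2$ matrices, with $\s$ acting by left
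multiplication. By Schur's lemma, $z$ acts as right multiplication by a
matrix $Z$. The operator $z|_{V_\0}$ is similar to $Z\oplus Z$, so it
determines $Z$ up to similarity.

\begin{lem}\label{lem:point}
The map $\ev_a:\g_\0\to V_\0$ is bijective if and only if $\det a\neq0$
and $\tr Z\neq0$. All points $a$ for which $\ev_a:\g\to V$ is bijective
give isomorphic LSSAs.
\end{lem}

\begin{proof}
A singular $a$ is killed by a nonzero element of $\s$. For invertible $a$
and $X\in\s$ we have $\ev_a(X+tz)=(X+t\,aZa^{-1})a$, which proves the
first claim. If $\tr Z\neq0$, the maps $a\mapsto g\,a\exp(tZ)$, with
$g\in SL_2$ and $t\in\C$, act transitively on the invertible matrices.
They are products of operators $\varphi=\exp x$ with $x\in\g_\0$, and
Lemma \ref{lem:transport} applies to each of these with
$\alpha=\exp(\ad x)$.
\end{proof}

We now recall the modules of \cite[Section 5.1]{DZ}. By Lemma
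\ref{lem:point}, the choice of base point is immaterial.

Let $U_k$ be the even standard $\s$-module, with standard basis
$v_1,v_2$, on which $z$ acts by $k$. For $K(U_k)$ we have
$Z=\diag(k,k+2)$, and $a=v_1+y_1y_2v_2$ is the identity matrix. The
relations above give
\[
y_1a=y_1v_1,\qquad y_2a=y_2v_1,\qquad
x_1a=\tfrac{k+1}{2}\,y_2v_2-y_1v_1,\qquad
x_2a=-\tfrac{k+3}{2}\,y_1v_2 .
\]
So $\ev_a$ is bijective for $k\neq-1,-3$, and we set
$\A_k=\LL(K(U_k),a)$.

Let $U_T$ be an odd trivial $\s$-module, with basis $u_1,u_2$, on which
$z$ acts by a $2\times2$ matrix $T$. The even part of $K(U_T)$ is
$\g_{-1}\otimes U_T$, so $Z$ is similar to $T+1$. The tensor
$a=y_1u_1+y_2u_2$ has rank two, and
\[
y_1a=y_1y_2u_2,\qquad y_2a=-y_1y_2u_1,\qquad
x_1a=\tfrac12Tu_1,\qquad x_2a=\tfrac12Tu_2 .
\]
So $\ev_a$ is bijective when $\det T\neq0$ and $\tr T\neq-2$, and we set
$\DD_T=\LL(K(U_T),a)$. This LSSA is $\B_{k_1,k_2}$ when
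$T=\diag(k_1,k_2)$, and $\CC_k$ when $T$ is the Jordan block with
eigenvalue $k$.

\subsection{$\g$-modules associated with LSSAs}
Let $\LL$ be an LSSA on $\g$, let $V$ be its left regular module, and let
$e$ be a right identity of $\LL_\0$. The next proposition contains
Theorem \ref{thm2}(1).

\begin{prop}\label{prop:shape}
The element $e$ is a right identity of $\LL$, so $\LL=\LL(V,e)$. Over
$\s$ we have $V_\0\cong S_1\oplus S_1$, and either
$V_\w\cong S_2\oplus S_0$ \textup{(type I)} or $V_\w\cong S_0^{\oplus4}$
\textup{(type II)}. Moreover, $\tr Z\neq0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:unit}, $V_\0$ has no invariants, so it is $S_3$ or
$S_1\oplus S_1$. Since $\dim\g=4|4$, Proposition \ref{prop:count} gives
$V_\w=\g_\w\cdot e$. Hence $V_\w$ is a quotient of $\g_\w\otimes V_\0$.
Now $S_1\otimes S_3=S_2\oplus S_4$, and $4$ is not a sum of $3$'s and
$5$'s. So $V_\0\cong S_1\oplus S_1$, and $S_1\otimes S_1=S_2\oplus S_0$
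leaves the two stated types.

For odd $y$ put $p(y)=y-y\cdot e$. Since $h\cdot e=h$,
\[
h\cdot p(y)=h\cdot y-[h,y]\cdot e-y\cdot(h\cdot e)=p([h,y]).
\]
The eigenvalues of $\ad h$ on $\g_\w$ are odd, while those of $\rho(h)$
on $V_\w$ are even. Therefore $p=0$. Finally, $\tr Z\neq0$ by Lemma
\ref{lem:point}.
\end{proof}

Note that $\A_k$ has type I and $\DD_T$ has type II.

\begin{prop}\label{prop:kac}
In type \textup{I}, $Z$ is similar to $\diag(k,k+2)$ for some $k\neq-1$,
and $\LL\cong\A_k$ provided that $k\neq-3$. In type \textup{II},
$\LL\cong\DD_T$ for any $T$ similar to $Z-1$, provided that $Z-1$ is
invertible.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:transport} and \ref{lem:point}, the isomorphisms will
follow once we find a surjection onto $V$ from $K(U_k)$, respectively
$K(U_T)$, since all these modules have dimension $8$.

\emph{Type I.} Let $k+1$ be the scalar by which $z$ acts on
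$S_2\subset V_\w$. We have $V_\w=\g_1e+\g_{-1}e$, and each summand has
dimension $2<\dim S_2$. So both $\g_1V_\0$ and $\g_{-1}V_\0$ have nonzero
projection to $S_2$. As $\g_{\pm1}$ shifts the eigenvalues of $z$ by
$\mp1$, the eigenvalues of $Z$ are $k+2$ and $k$, and $\tr Z\neq0$ gives
$k\neq-1$. Now $\str\rho(z)=0$ shows that $z$ acts by $k+1$ on $S_0$ too.

The $k$-eigenspace $U$ of $z$ in $V_\0$ is a copy of $U_k$. Comparing
eigenvalues of $z$, we get $\g_1U=0$ and
$\g_{-1}U=\g_{-1}V_\0\supseteq S_2$. The vector $u=y_1v_1+y_2v_2$ of
$\g_{-1}U$ is $\s$-invariant, and $x_1u=\frac{k+3}{2}v_1$. If $k\neq-3$,
then $u$ spans $S_0$, so the image of $K(U)\to V$ contains $V_\w$. The
cokernel is then purely even. It is killed by $\g_\w$, hence by $\g$.
Since $V_\0$ has no nonzero trivial quotient over $\s$, the cokernel is
zero.

\emph{Type II.} Let $N$ be the $(-1)$-eigenspace of $h$ in $V_\0$, and
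put $U=x_1N$. Since $h$ kills $V_\w$, we have $y_1N=x_2N=0$. Thus, for
$v\in N$,
\[
x_1x_1v=0,\qquad x_2x_1v=-x_1x_2v=0,\qquad y_1x_1v=\tfrac12(z-1)v .
\]
So $\g_1U=0$. If $Z-1$ is invertible, then $x_1$ is injective on $N$ and
$y_1U=N$. From $zx_1=x_1(z-1)$ we get $U\cong U_T$. The image of
$K(U)\to V$ contains $N$, hence $V_\0$, hence also $V_\w=\g_\w e$.
\end{proof}

\subsection{Isomorphisms}

\begin{prop}\label{prop:iso}
Every LSSA on $\g$ is isomorphic to some $\A_k$ or $\DD_T$. Two LSSAs
with matrices $Z$ and $Z'$ are isomorphic if and only if they have the
same type and $Z'$ is similar to $Z$ or to $-Z$.
\end{prop}

\begin{proof}
An isomorphism between LSSAs on $\g$ is an automorphism $\alpha$ of $\g$.
It preserves $\s$ and $\C z$, and $\alpha(z)=\pm z$ because $\ad z$ has
eigenvalues $\pm1$ on $\g_\w$. So it preserves the type and, up to
similarity, multiplies $Z$ by this sign. The sign $-1$ does occur, for
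the automorphism $X\mapsto-X^{st}$, where $st$ is the supertranspose.
Transporting the product along it, we may replace $Z$ by $-Z$ without
changing the isomorphism class.

At least one of $Z$ and $-Z$ meets the proviso of Proposition
\ref{prop:kac}. Indeed, in type I the change of sign turns $k=-3$ into
$k=1$. In type II, $1$ and $-1$ are not both eigenvalues of $Z$, because
$\tr Z\neq0$. Both claims now follow from Proposition \ref{prop:kac}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}\textup{(2)} and \textup{(3)}]
Apply Proposition \ref{prop:iso} and put $T$ in Jordan form. Replacing
$Z$ by $-Z$ sends $k$ to $-2-k$ in type I, and $T$ to $-2-T$ in type II.
This gives exactly the isomorphisms listed.
\end{proof}

\section{An LSSA on $\sll(m+1|m)$}\label{sec5}

Let $W$ be the standard module of $\g=\sll(m+1|m)$, with even basis
$e_0,\dots,e_m$ and odd basis $\xi_0,\dots,\xi_{m-1}$. Its exterior
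square is
\[
\textstyle\bigwedge^2W=(W_\0\otimes W_\w)\oplus\bigwedge^2W_\0\oplus
S^2W_\w ,
\]
where the last two summands are the ordinary exterior and symmetric
squares. Following \cite[Section 6]{DZ}, we take
\[
\textstyle V=\Pi\bigwedge^2W\oplus\Pi\bigwedge^2W,\qquad
a=(a_0,a_1),\qquad a_r=\sum_{j=0}^{m-1}e_{j+r}\,\xi_j .
\]

\begin{proof}[Proof of Theorem \ref{thm3}]
The vector $a$ is even, and both $\g$ and $V$ have dimension
$2m(m+1)\,|\,2m(m+1)$. By Section \ref{sec2.3}, it is enough to show that
$\ev_a$ is injective. Suppose that
$X=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\g$ kills
$a$. Taking the three components of $Xa_r$, for $r=0,1$, we obtain
\begin{equation}\label{eq:three}
\sum_j\bigl((Ae_{j+r})\xi_j+e_{j+r}(D\xi_j)\bigr)=0,\qquad
\sum_je_{j+r}(B\xi_j)=0,\qquad
\sum_j(Ce_{j+r})\xi_j=0 .
\end{equation}
Identify $W_\0$ with the polynomials of degree at most $m$ by $e_i=t^i$.

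Write $D\xi_j=\sum_id_{ij}\xi_i$. The first equation says that
$A(t^{i+r})=-t^r\sum_jd_{ij}t^j$ for $0\leq i<m$. Hence
$A(t^{i+1})=tA(t^i)$, and so $A(t^m)=t^mA(1)$. This has degree at most
$m$, so $A(1)$ is a constant $\lambda$. Therefore $A=\lambda I$ and
$D=-\lambda I$, and $0=\str X=(2m+1)\lambda$ gives $A=0$ and $D=0$.

Put $b(s,t)=\sum_js^j\,(B\xi_j)(t)$. The second equation says that $b$
and $sb$ are both symmetric in $s$ and $t$. Then $(s-t)b=0$, so $B=0$.

Write $Ce_j=\sum_ic_{ij}\xi_i$. The third equation says that
$c_{i,j+r}=-c_{j,i+r}$ for $0\leq i,j<m$. Thus
$c_{i,j+1}=-c_{j,i+1}=c_{i+1,j}$ for $i<m-1$ and $j<m$, that is, $C$ is
constant along its antidiagonals. Each antidiagonal contains an entry
$c_{i,i+r}$, and these entries vanish. So $C=0$, and $X=0$.
\end{proof}

\end{document}
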